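# Nice nilsolitons in indefinite signature: fewer equations, and universality of those that remain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conti and Rossi reduced the existence of a diagonal nilsoliton on a nice nilpotent Lie algebra to a linear problem and as many polynomial equations as the corank of the root matrix. We replace the corank by a smaller invariant, and give a topological condition under which all the polynomial equations can be dropped. We then show that in general the remaining equations are arbitrary. Every real algebraic set is the moduli space of all Lorentzian nilsolitons, diagonal or not, on some nice two-step nilpotent Lie algebra. The existence problem is complete for the existential theory of the reals.

## 1. Known results and new results

A *nilsoliton* is a nondegenerate scalar product on a nilpotent Lie algebra $\mathfrak g$ with $\mathrm{Ric}=\lambda I+D$, where $D$ is a derivation. **We always require $\lambda\ne0$.** Lorentzian means having exactly one negative direction.

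Let $(e_v)$ be a nice basis: each $[e_i,e_j]$ is a multiple of a basis vector, and for given $i,k$ at most one $[e_i,e_j]$ is a nonzero multiple of $e_k$. Index the nonzero brackets $[e_i,e_j]=c_he_k$ by $h=(\{i,j\},k)$. Row $h$ of the *root matrix* $M$ has $-1$ in positions $i,j$ and $+1$ in position $k$. Put $K=\ker M^T$. The *corank* is $\dim K$.

The *flow* of a diagonal metric $(g_v)$ is the vector $x_h=c_h^2g_k/(g_ig_j)$. For a signature $\delta_v=\operatorname{sign}g_v$, put $\epsilon_h=\delta_i\delta_j\delta_k$ and
$$\Omega=\{x: MM^Tx=\mathbf 1,\ \epsilon_hx_h>0\text{ for all }h\}.$$

### Previous results

The main criterion of Conti and Rossi [CR1, Corollary 1.6] says that the flows of the diagonal nilsolitons with signature $\delta$ and $\lambda=-\frac12$ are exactly the $x\in\Omega$ satisfying
$$x^\alpha=c^{2\alpha}\quad\text{for each $\alpha$ in a basis of $K$ consisting of integer vectors.}\tag{P}$$
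With it they classify diagonal nilsolitons in dimension at most 7, in dimension 8 for corank at most 1, and in dimension 9 for corank 0.

In [CR1], (P) is dropped in two general cases: corank zero, and $\epsilon_h=1$ for all $h$. The second rests on Nikolayevsky's theorem [N] that a nice Lie algebra has a Riemannian nilsoliton if and only if $MM^Tx=\mathbf 1$ has a positive solution.

Riemannian nilsolitons are unique up to automorphism and scaling [L]. Indefinite ones need not be [CR2, Remark 2.6]. The later classifications I know of, such as [GRV], concern low dimensions or particular groups. I know of no earlier sharpening of the general criterion, and no earlier result on its complexity or on which moduli spaces can occur.

### New results

Let $I_\pm=\{h:\epsilon_h=\pm1\}$, and let $M_\pm$ consist of the corresponding rows of $M$. Define the *mixed corank*
$$\kappa=\operatorname{rk}M_++\operatorname{rk}M_--\operatorname{rk}M
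=\operatorname{corank}M-\operatorname{corank}M_+-\operatorname{corank}M_-.$$
Let $P$ be the closure of $\Omega$, and put $P_-=\{x\in P:x_h=0\text{ for some }h\in I_-\}$. Call $P$ *transverse* if for every vertex $x$ of $P$ there is $\xi\in K$ with $\xi_h>0$ whenever $x_h=0$. These data depend only on $M$ and $\delta$.

**Theorem 1.** *Suppose $\Omega\neq\emptyset$.*

*(a) For a suitable basis of $K$, all but $\kappa$ of the equations (P) are solved by a strictly convex minimization. Their solutions are parametrized analytically by an open convex polyhedron of dimension $\kappa$, so only $\kappa$ equations in $\kappa$ unknowns remain. If $\kappa=0$, a diagonal nilsoliton with signature $\delta$ and $\lambda=-\frac12$ exists and is unique up to diagonal automorphisms.*

*(b) If $P$ is bounded and transverse, and $P_-$ is empty or not contractible, then (P) has a solution in $\Omega$ for every vector $c$ with nonzero entries.*

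*(c) If the corank is one and $P$ is transverse, the converse of (b) holds.*

Both cases in which [CR1] drops (P) have $\kappa=0$.

Our main theorem shows that no such elimination works in general, even with one timelike direction. Let $\mathcal M(\mathfrak g)$ be the space of **all** Lorentzian nilsolitons on $\mathfrak g$, modulo automorphisms and positive scaling, with the quotient topology.

**Theorem 2.** *For every real algebraic set $S$ there is a nice two-step nilpotent Lie algebra $\mathfrak g_S$ with the following properties.*

*(a) $\mathcal M(\mathfrak g_S)$ is homeomorphic to $S$. Every class contains a diagonal metric with $\lambda<0$. Different classes give left-invariant metrics that are not locally homothetic.*

*(b) If $S=\emptyset$, then $\mathfrak g_S$ has no nilsoliton of any signature, diagonal or not.*

*(c) If $S$ is given by rational quadratic equations, then $\mathfrak g_S$ has rational structure constants and is computable in polynomial time.*

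For example, by the Nash–Tognoli theorem every closed smooth manifold occurs as $\mathcal M(\mathfrak g)$.

**Corollary 3.** *Deciding whether a nice nilpotent Lie algebra with rational structure constants has a nilsoliton is $\exists\mathbb R$-complete, and in particular NP-hard. This remains true for two-step algebras, and if the metric is required to be diagonal, Lorentzian, or both.*

**Corollary 4.** *For every semialgebraic set $\Sigma\subset\mathbb R^r$ there is an analytic family $(\mathfrak g_\tau)_{\tau\in\mathbb R^r}$ of nice two-step Lie algebras with one root matrix, such that $\mathfrak g_\tau$ has a Lorentzian nilsoliton for $\tau\in\Sigma$ and no nilsoliton for $\tau\notin\Sigma$.*

In Riemannian signature, by contrast, the moduli space has at most one point, and existence is a linear program depending only on the root matrix.

Our results do not treat $\lambda=0$, and we do not extend the low-dimensional tables of [CR1].

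## 2. Proof of Theorem 1

Since $M\mathbf 1=-\mathbf 1$, every $\xi\in K$ satisfies $\sum\xi_h=0$. The set $\Omega$ is open in an affine space $\mathcal A$ parallel to $K$. The function
$$\Phi(x)=\sum_h x_h\log(|x_h|/c_h^2)$$
is continuous on $P$, and on $\Omega$
$$d\Phi_x(\xi)=\sum_h\xi_h\log(|x_h|/c_h^2),\qquad \xi\in K.$$
For an integer vector $\alpha\in K$ we have $\epsilon^\alpha=\delta^{M^T\alpha}=1$, so $x^\alpha>0$ on $\Omega$. Thus (P) says exactly that $d\Phi_x=0$.

**(a)** We use the convexity argument of Birch's theorem and of [N]. Let $K_\pm\subset K$ consist of the vectors supported in $I_\pm$. Extend integer bases of $K_+$ and $K_-$ to an integer basis of $K$. This adds $\kappa$ vectors.

The image $\Omega'$ of $\Omega$ in $\mathcal A/(K_+\oplus K_-)$ is an open convex polyhedron of dimension $\kappa$. Each fibre of $\Omega\to\Omega'$ is bounded, because $\sum_{I_+}x_h$ and $\sum_{I_-}x_h$ are constant on it.

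On a fibre consider $\tilde\Phi=\sum|x_h|\log(|x_h|/c_h^2)$. Its Hessian is positive definite, and its inward derivative at the boundary is $-\infty$. So it has exactly one critical point, its minimum. By the implicit function theorem this point depends analytically on the fibre.

Along $K_\pm$ we have $d\tilde\Phi=\pm d\Phi$. Hence these minima are exactly the solutions of the equations (P) belonging to $K_+\oplus K_-$. Finally, two diagonal metrics $g,g'$ with the same signature and flow differ by the automorphism $\operatorname{diag}\sqrt{g'_v/g_v}$.

**(b)** We use Ważewski's retract method. For general sparse polynomial systems, related criteria based on topological degree appear in [BDG, B].

Suppose $\Phi$ has no critical point in $\Omega$. Every face of $P$ contains a vertex. So at each $x^0\in\partial P$ there is $\xi\in K$ with $\xi_h>0$ whenever $x^0_h=0$, and then $d\Phi_x(\xi)\to-\infty$ as $x\to x^0$ in $\Omega$. A partition of unity gives a smooth, compactly supported vector field $\Xi$ on $\mathcal A$ such that
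$$d\Phi(\Xi)\le-1\text{ on }\Omega,\qquad \Xi_h(x)>0\text{ whenever }x\in P,\ x_h=0.$$

The trajectory of any $x\in P\setminus P_-$ enters $\Omega$ immediately. Since $\Phi$ is bounded on $P$, it reaches $\partial P$ at a first positive time $t(x)$. Each coordinate that vanishes there is increasing, so it was negative just before. Hence the trajectory is then in $P_-$, and it leaves $P$ immediately. Put $t=0$ on $P_-$.

The function $t$ is upper semicontinuous, because the trajectory is outside $P$ just after time $t(x)$. It is lower semicontinuous, because all coordinates in $I_-$ are strictly negative before that time. So the trajectories define a deformation retraction of the convex set $P$ onto $P_-$. This contradicts the hypothesis.

**(c)** Let $\alpha$ span $K$, and orient the interval $\Omega$ by $\alpha$. Then (P) is solvable for all $c$ if and only if $\Psi=\sum\alpha_h\log|x_h|$ maps $\Omega$ onto $\mathbb R$.

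At an infinite end, $\Psi$ has a finite limit, since $\sum\alpha_h=0$. At a finite end, transversality says that the $\alpha_h$ of the vanishing coordinates have one sign. If this end is not in $P_-$, the limit is $-\infty$ for a left end and $+\infty$ for a right end. If it is in $P_-$, these signs are reversed. So $\Psi$ is onto exactly when $P$ is bounded and $P_-$ contains neither end or both ends. ∎

## 3. Non-diagonal metrics and triple systems

Let $\mu$ be the bracket of a nilpotent Lie algebra. For an endomorphism $H$, put $(H\cdot\mu)(a,b)=H[a,b]-[Ha,b]-[a,Hb]$. A metric $g$ of any signature induces a scalar product on $\Lambda^2\mathfrak g^*\otimes\mathfrak g$, and the standard Ricci formula (see [CR2, §1]) is equivalent to
$$\operatorname{tr}(\mathrm{Ric}\,H)=\tfrac12\langle H\cdot\mu,\mu\rangle_g.\tag{1}$$

In a nice basis write $\mu=\sum\mu_h$, with one summand for each nonzero bracket. Define the flow of an **arbitrary** metric by $x_h=\langle\mu_h,\mu\rangle_g$. Taking $H$ diagonal in (1) shows that
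$$\text{the diagonal of }2\,\mathrm{Ric}\text{ is }M^Tx.\tag{2}$$
If each of $e_i,e_j,e_k$ is orthogonal to all other basis vectors, then $x_h=c_h^2g_k/(g_ig_j)$ as before.

A *Nikolayevsky derivation* is a semisimple derivation $N$ with $\operatorname{tr}(NH)=\operatorname{tr}H$ for every derivation $H$. We use three published facts.

- It is unique up to automorphism [N, Theorem 1].
- If the basis is nice and $MM^Tb=\mathbf 1$, one may take $N=I+\operatorname{diag}(M^Tb)$ [Pa, Theorem 3.1]. We always make this choice.
- For any nilsoliton, $\tilde D=-D/\lambda$ satisfies $\operatorname{tr}(\tilde DH)=\operatorname{tr}H$ for every derivation $H$, and its semisimple part is a Nikolayevsky derivation [CR2, Theorem 2.1].

**Lemma 5.** *Every nilsoliton on a nice Lie algebra can be moved by an automorphism so that both the semisimple part and the diagonal part of $\mathrm{Ric}$ equal $\lambda(I-N)$.*

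*Proof.* By the facts above we may assume that $\tilde D$ has semisimple part $N$. Let $H$ be the diagonal part of the derivation $\tilde D-N$. For $[e_i,e_j]=c_he_k$, niceness reduces the $e_k$-component of the derivation identity to $H_{kk}=H_{ii}+H_{jj}$. So $H$ is a derivation, and $\operatorname{tr}H^2=\operatorname{tr}((\tilde D-N)H)=0$. Hence $H=0$. Now use $\mathrm{Ric}=\lambda(I-\tilde D)$. ∎

A *triple system* consists of a finite set of vertices, each labelled *generator* or *central*, and a set of triples. Each triple $h=\{i,j,k\}$ has two generators $i,j$ and one central vertex $k$, and two triples share at most one vertex. Given nonzero constants $c_h$, the brackets $[e_i,e_j]=c_he_k$ for $i<j$ define a nice two-step Lie algebra.

Put $\sigma_v=-1$ for generators and $\sigma_v=1$ for central vertices. The *degrees* of a vector $x=(x_h)$ are $\deg_vx=\sum_{h\ni v}x_h$. Then
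$$(M^Tx)_v=\sigma_v\deg_vx,\qquad (MM^Tx)_h=\sum_{v\in h}\deg_vx.$$

**Example.** Theorem 1(b) applies beyond the case $\kappa=0$. Take a $3\times3$ array of vertices $v_{ij}$, with the $v_{ii}$ central. The triples are the rows, with values $t,t,t-2$, and the columns, with values $1-t,1-t,-1-t$. At each vertex of degree $d$ attach $1-d$ further triples, each with two new vertices and value 1. All degrees are now 1, so $MM^Tx=3\cdot\mathbf 1$.

Make $v_{33}$ timelike, together with one new vertex in each triple attached to it. Then $\Omega=\{x/3:0<t<1\}$, $P$ is transverse, $P_-=\emptyset$ and $\kappa=1$. Direct sums give every $\kappa\ge1$.

## 4. From a polynomial to a Lie algebra

**Proposition 6.** *Let $W(z)=\sum_{\nu\in\mathbb Z/m}C_\nu z^{\alpha^\nu}$ be a polynomial in $z_1,\dots,z_n$, where $m\ge3$, $C_\nu>0$, $0\le\alpha^\nu_j\le\Delta$ and $n,\Delta\ge1$. Exponents may be repeated. Put*
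$$G(z)=W(z)\prod_{j=1}^n(1-z_j).$$
*There is a nice two-step Lie algebra $\mathfrak g$ with the following properties.*

*(i) $\mathcal M(\mathfrak g)$ is homeomorphic to the set of critical points of $G$ in $(0,1)^n$. Every class contains a diagonal metric with $\lambda<0$, and different classes are not locally homothetic.*

*(ii) If $\mathfrak g$ has a nilsoliton of any signature, then $G$ has a critical point in $(\mathbb R\setminus\{0,1\})^n$.*

*(iii) The triple system depends only on $\Delta$ and the exponents, and is computable in time polynomial in $n,m,\Delta$. The structure constants are $1$ and the numbers $\sqrt{C_\nu}$.*

We first build a *core* whose degree equations express $\nabla G=0$. We then enlarge it so that the nilsoliton equation imposes exactly those degrees and forces the metric to be diagonal on the core.

### 4.1 The core

Start with a generator $p$, central vertices $k_0,\dots,k_n$, and further generators $a_j,b_j,b_j'$ for $1\le j\le n$ and $t_\nu$ for $\nu\in\mathbb Z/m$. Call these further generators *letters*. For $1\le j\le n$ take the triples
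$$\{p,a_j,k_j\},\qquad\{b_j,b_j',k_j\}.$$

For each $\nu$ form the word
$$\ell_1\cdots\ell_L=t_\nu\ \Big(\prod_{j=1}^n a_j^{\alpha_j^\nu}(b_jb_j')^{\Delta-\alpha_j^\nu}\Big)\ t_{\nu+1}\cdots t_{\nu+m-1}.$$
Its length is $L=m+2n\Delta-\sum_j\alpha_j^\nu\ge4$. Add generators $v_2,\dots,v_{L-1}$ and central vertices $w_2,\dots,w_{L-1}$, used only for this $\nu$. Set $v_1=\ell_1$ and $w_L=k_0$. The *chain* $\nu$ consists of

- the forward triples $\{v_{i-1},\ell_i,w_i\}$ for $2\le i\le L$;
- the backward triples $\{p,v_i,w_i\}$ for $2\le i\le L-1$.

The last forward triple has $c_h=\sqrt{C_\nu}$. Every other triple, here and in §4.2, has $c_h=1$.

**Weights.** Treat $\omega(b_j),\omega(b_j'),\omega(t_\nu)$ as independent variables, and put
$$\omega(p)=0,\qquad \omega(a_j)=\omega(k_j)=\omega(b_j)+\omega(b_j').$$
Give both $v_i$ and $w_i$ the weight $\omega(\ell_1)+\dots+\omega(\ell_i)$. All words have the same total weight, so $\omega(k_0)$ is well defined. In every triple, the central weight is the sum of the other two.

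Distinct generators have distinct weights. Indeed, for $1\le i<L$ the letters $t$ occurring in $\omega(v_i)$ form a proper cyclic interval starting at $\nu$. This identifies the chain, and weights increase along a chain. Distinct central vertices have distinct weights for the same reason, and because only $\omega(k_0)$ involves every $t_\nu$.

Triples with different central vertices therefore have different pairs of generators. Triples with the same central vertex have disjoint pairs, by inspection. So the core is a triple system.

Now substitute positive integers for the variables, one at a time, preserving these distinctness properties. At each step a pair of vertices excludes at most one value. So the weights can be taken to be integers of polynomial magnitude, positive except at $p$.

**Degrees.** Define
$$u_{k_0}=u_{k_j}=u_{t_\nu}=4,\qquad u_{b_j}=u_{b_j'}=4(\Delta+1),\qquad u_p=-4(m+2n\Delta-2),$$
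and $u_v=0$ at all other core vertices. The vectors with degrees $u$ are exactly the following, where $\sum\xi_\nu=4$ and $\eta_j=\sum_\nu\alpha_j^\nu\xi_\nu$:
$$\begin{array}{c|cccc}
h&\text{forward in chain }\nu&\text{backward in chain }\nu&\{p,a_j,k_j\}&\{b_j,b_j',k_j\}\\\hline
x_h&\xi_\nu&-\xi_\nu&-\eta_j&4+\eta_j
\end{array}\tag{3}$$
Indeed, the conditions at $v_i,w_i$ for $2\le i<L$, and at $k_0,a_j,k_j$, force this form. Those at $t_\nu,b_j,b_j',p$ then follow by counting occurrences in the words.

Describe a diagonal metric on the core by $y_v=1/g_v$ for generators and $y_v=g_v$ for central vertices. Its flow is $x_h=c_h^2\prod_{v\in h}y_v$. Call the metric *admissible* if its flow has degrees $u$, and in that case put
$$z_j=-\frac{y_py_{a_j}}{y_{b_j}y_{b_j'}}=\frac{\eta_j}{4+\eta_j}\in\mathbb R\setminus\{0,1\}.\tag{4}$$

**Lemma 7.**

*(a) For an admissible metric, $z$ is a critical point of $G$, and $z$ determines the flow.*

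*(b) Suppose also that the $y_v$ have a common sign, with at most one exception. Then $y_p<0$, all other $y_v$ are positive, and $z\in(0,1)^n$.*

*(c) Every critical point $z\in(0,1)^n$ comes from an admissible metric with these signs, depending continuously on $z$.*

*Proof.* (a) Put $\hat y_v=-y_v/y_p$, so that $z_j=\hat y_{a_j}/(\hat y_{b_j}\hat y_{b_j'})$. For $2\le i<L$, the two triples through $w_i$ have opposite flows. This gives $\hat y_{v_i}=\hat y_{v_{i-1}}\hat y_{\ell_i}$. The last forward triple therefore has flow
$$\xi_\nu=C_\nu\, y_{k_0}y_p^2\prod_{i=1}^L\hat y_{\ell_i}=\Theta\, C_\nu z^{\alpha^\nu},$$
where $\Theta$ does not depend on $\nu$. Since $\sum\xi_\nu=4$, we get $W(z)\neq0$ and
$$\xi_\nu=\frac{4C_\nu z^{\alpha^\nu}}{W(z)},\qquad \eta_j=\frac{4z_j\,\partial_jW(z)}{W(z)}.\tag{5}$$
By (4), $\eta_j=4z_j/(1-z_j)$. Hence $(1-z_j)\partial_jW=W$, which gives $\partial_jG=0$.

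(b) The two triples through $w_{L-1}$ have opposite nonzero flows. So an exceptional vertex exists and lies in their union $\{p,v_{L-2},v_{L-1},w_{L-1},t_{\nu-2}\}$. For different $\nu$ these sets meet only in $p$, so the exception is $p$.

The triples through $k_0$ avoid $p$ and have total flow 4, so the common sign is positive. Then $\eta_j>0$, and (4) gives $0<z_j<1$.

(c) Define $\xi_\nu$ by (5). Set $y_p=-1$, $y_{a_j}=z_j$, and $y=1$ on the other letters. Then put
$$y_{v_i}=y_{v_{i-1}}y_{\ell_i},\quad y_{w_i}=\frac{\xi_\nu}{y_{v_i}}\quad(2\le i<L),\qquad y_{k_0}=\frac4{W(z)},\qquad y_{k_j}=\frac4{1-z_j}.$$
Since $\nabla G(z)=0$, the resulting flow is (3). ∎

### 4.2 Enlarging the core

**Lemma 8.** *In polynomial time one can enlarge the core to a triple system, and find integers $A_v$ and $B>0$, such that:*

1. *$\sum_{v\in h}A_v=B$ for every triple $h$.*
2. *Each vertex $v$ lies in exactly $A_v-u_v$ new triples, where $u_v=0$ for new vertices.*
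3. *The new triples avoid $p$. They can be ordered so that each contains a new vertex lying in no earlier triple.*
4. *If $v$ is a core vertex and $v'$ is any other vertex, then $\sigma_vA_v\ne\sigma_{v'}A_{v'}$.*

*Proof.* Let $u^*=\max|u_v|$ and $T=3u^*$. Choose $B\ge T\max\omega+2u^*$ such that $B-1$ is a prime congruent to 3 modulo 4. By the prime number theorem for arithmetic progressions, $B$ can be taken of polynomial magnitude. On the core put
$$A_v=u_p+T\omega(v)\ \text{ for generators},\qquad A_v=B-2u_p-T\omega(v)\ \text{ for central vertices}.$$
Property 1 holds on the core. All these numbers are divisible by 4. We have $A_p=u_p$, and $u^*<A_v\le B-4$ for $v\ne p$. Since $0<\sigma_pA_p\le u^*$, the distinctness of the weights shows that the $\sigma_vA_v$ are distinct on the core.

*First stage.* For each core vertex $v\ne p$, add $A_v-u_v$ triples $\{v,r,r'\}$, each with two new vertices. Choose their labels so that each triple has exactly one central vertex. Put $A_r=2$ and $A_{r'}=B-2-A_v$.

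*Second stage.* Let $w$ be a vertex added in the first stage. Put $A=A_w$ and $A'=B-1-A$. These positive integers are coprime, since their sum is prime. Choose integers $s,s'$ with $A'<s\le2A'$ and $sA-1=s'A'$. Then $s'\ge A$.

Let $U$ consist of $w$ and $s-1$ new vertices, all with the same label as $w$ and with $A_v=A$. Let $U'$ consist of $s'$ new generators with $A_v=A'$. Give $w$ exactly $A-1$ half-edges, and give every other vertex of $U$ exactly $A$. Number the half-edges consecutively, vertex by vertex, and join the $i$-th to vertex $i\bmod s'$ of $U'$.

This bipartite graph has no multiple edges, since $s'\ge A$. Every vertex of $U'$ has $A'$ neighbours. Complete each edge to a triple by its own new vertex, with the required label and $A_v=1$. Do this separately for every $w$.

Any two triples still share at most one vertex, and properties 1 and 2 hold by construction. Listing the first-stage triples first gives property 3. At new vertices $A_v\equiv1$ or $2\pmod4$, which gives property 4. Each bipartite graph has $O(B^2)$ edges, so the construction takes polynomial time. ∎

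### 4.3 Proof of Proposition 6

Let $\mathfrak g$ be the Lie algebra of the enlarged system. It satisfies (iii). Let $\mathfrak w$ be the linear span of the new vertices.

Extend any vector (3) by the value 1 on the new triples, and call the result $x^*$. Its degrees are $A_v$, so $MM^Tx^*=B\mathbf 1$. Hence $N=I+\frac1B\operatorname{diag}(\sigma_vA_v)$. Call a nilsoliton *normalized* if $\lambda=-B/2$. In that case
$$\lambda(I-N)=R,\qquad\text{where }R=\tfrac12\operatorname{diag}(\sigma_vA_v).$$

**Step 1: every nilsoliton is admissible on the core.** Take a nilsoliton of any signature. Multiply it by a nonzero constant, possibly negative, to normalize it. Apply Lemma 5, and call the result $g$.

The generalized eigenspaces of the self-adjoint operator $\mathrm{Ric}$ are mutually orthogonal, and they are the eigenspaces of $R$. By property 4, each core vector is therefore orthogonal to all other basis vectors.

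By (2) and Lemma 5, the flow $x$ of $g$ has degrees $A_v$. So $x-x^*$ has all degrees zero. Going backwards through the order in property 3 shows that $x-x^*$ vanishes on every new triple. Thus the core part of $x$ has degrees $u$, and $g$ is admissible on the core. Lemma 7(a) proves (ii).

If the original metric was Lorentzian, Lemma 7(b) applies. It shows that $g$ has more than one positive direction, so the scaling constant was positive and the original $\lambda$ was negative. It also shows that $z\in(0,1)^n$ and that $e_p$ is timelike. Hence $g$ is positive definite on $\mathfrak w$. It follows that $\mathrm{Ric}$ is diagonalizable, so $\mathrm{Ric}=R$.

**Step 2: $z$ is a continuous invariant.** The constant $\lambda$ depends continuously on the nilsoliton, because $\mathrm{Ric}\cdot\mu=-\lambda\mu$. So it suffices to consider normalized Lorentzian nilsolitons.

The flow of a core triple $\{i,j,k\}$ is
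$$\frac{g([X,Y],[X,Y])}{g(X,X)\,g(Y,Y)},$$
where $X,Y$ are eigenvectors of $\mathrm{Ric}$ for the simple eigenvalues $R_{ii},R_{jj}$. This expression makes no reference to a basis. By (4), $z$ is a continuous, automorphism-invariant function of the metric.

A local homothety between two normalized metrics is an isometry, since they have the same nonzero Ricci spectrum. It preserves, up to sign, the unit eigenvector fields of the simple Ricci eigenvalues. These fields are left-invariant, and their Lie brackets are preserved as well. Hence it preserves $z$.

**Step 3: every critical point occurs.** Given a critical point $z\in(0,1)^n$, take the core metric of Lemma 7(c). Go through the new triples in order. In each, set $y=1$ at the unassigned vertices other than the one given by property 3. Choose $y>0$ at that vertex so that the flow of the triple is 1.

This gives a diagonal Lorentzian metric, continuous in $z$, whose flow has degrees $A_v$. Its Ricci operator is diagonal because the basis is nice [CR1, §1]. By (2), $\mathrm{Ric}=R=-\frac B2I+\frac B2N$, so it is a nilsoliton.

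**Step 4: $z$ determines the class.** Let $g,g'$ be Lorentzian nilsolitons as in Step 1 with the same $z$. They have the same flow and signs on the core, so there they differ by a positive diagonal automorphism. By property 3 this extends to a diagonal automorphism of $\mathfrak g$. We may therefore assume that $g=g'$ on the core. Both Ricci operators still equal $R$.

We now adapt the standard convexity proof of Riemannian uniqueness. Both metrics are positive definite on $\mathfrak w$. So $g'=g(e^H\cdot,e^H\cdot)$ for a $g$-symmetric $H$ that preserves $\mathfrak w$ and vanishes on the core. Put $g_s=g(e^{sH}\cdot,e^{sH}\cdot)$ and $\phi(s)=\langle\mu,\mu\rangle_{g_s}$.

Choose a $g$-orthonormal basis consisting of rescaled core vectors and eigenvectors of $H$ in $\mathfrak w$. Let $H_a$ be the eigenvalues and $\gamma_{ab}^c$ the structure constants in this basis. Then
$$\phi(s)=\sum_{a<b,\;c}\pm(\gamma_{ab}^c)^2e^{2s(H_c-H_a-H_b)}.$$
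A negative term must involve $e_p$. New triples avoid $p$, so such a term involves only core vectors and is constant in $s$. Hence $\phi''>0$ everywhere unless $H$ is a derivation.

By (1), $\phi'(s)=4\operatorname{tr}(\mathrm{Ric}_{g_s}H)$. Thus $\phi'(0)=4\operatorname{tr}(RH)=\phi'(1)$. So $H$ is a derivation, and $e^H$ is an automorphism relating $g$ and $g'$.

We have shown that $z$ induces a continuous bijection from $\mathcal M(\mathfrak g)$ to the critical set in $(0,1)^n$. Step 3 gives a continuous inverse. This proves (i). ∎

## 5. From an algebraic set to a polynomial

It remains to prescribe the critical set of $G$ while keeping the coefficients of $W$ nonnegative.

### Proof of Theorem 2

**Placing $S$ in a cube.** Let $S\subset\mathbb R^{q-1}$. The sphere in $\mathbb R^q$ with centre $(\frac14,\frac12,\dots,\frac12)$ and radius $\frac14$ meets the coordinate hyperplanes only at $(0,\frac12,\dots,\frac12)$. Stereographic projection from that point,
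$$X\mapsto\big((X_i-\tfrac12)/X_1\big)_{2\le i\le q},$$
identifies the rest of the sphere with $\mathbb R^{q-1}$.

Pull back the equations of $S$, clear denominators, and add the equation of the sphere. We obtain polynomials $f_l(X)$ such that
$$S'=\{X\in(\mathbb R\setminus\{0\})^q:\ f_l(X)=0\text{ for all }l\}$$
is homeomorphic to $S$ and contained in $(0,1)^q$.

**The polynomial.** Choose an even $\Delta\ge\max(6,2\max_l\deg f_l)$ and a small $\varepsilon\in(0,\frac1{100}]$. In the variables $X_i,Y_i,Z_i$, $1\le i\le q$, define
$$\pi_i=(1-\varepsilon X_i)(1-\varepsilon Y_i)(1-\varepsilon Z_i),\qquad \rho_i=1-\frac{\pi_i}{1-3\varepsilon},\qquad L_i=X_i+Y_i+3Z_i,$$
$$\pi=\prod_i\pi_i,\qquad\rho=\sum_i\rho_i,\qquad Q=\frac12+\frac1{10q}\sum_iL_i.$$
Put
$$W_0=1+\rho+\rho^2+\frac\varepsilon\Delta\big(Q^\Delta-\Delta Q+\Delta-1\big),$$
$$E=\varepsilon^2\Big(\sum_lf_l^2+\sum_i(L_i-5)^2+\sum_i\rho_i^2\Big).$$
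The function $Q^\Delta-\Delta Q+\Delta-1$ is nonnegative by convexity, and vanishes to second order at $Q=1$. So $W_0>0$ and $E\ge0$ on all of $\mathbb R^{3q}$.

Both $W_0$ and $W_0+E$ have degree at most $\Delta$. Coefficient by coefficient, both equal $1+\varepsilon W_1+O(\varepsilon^2)$, where
$$W_1=\sum_i(X_i+Y_i+Z_i-3)-Q+\frac{Q^\Delta+\Delta-1}{\Delta}.$$
The linear coefficients of $Q$ are less than 1, and all coefficients of $Q$ are at least $1/(10q)$. So every nonconstant monomial of degree at most $\Delta$ has coefficient at least $(10q)^{-\Delta}/\Delta$ in $W_1$. Fix $\varepsilon$ so small that every monomial of degree at most $\Delta$ has a positive coefficient in both $W_0$ and $W_0+E$.

Add one more variable $\theta$, and put
$$W=(1+3\theta^2)W_0+E,\qquad G=(1-\theta)\,\pi\,W.$$
In the coordinates $z=(\theta,\varepsilon X,\varepsilon Y,\varepsilon Z)$ these have the form required by Proposition 6, with $n=3q+1$.

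**Its critical points.** The derivative of $(1-\theta)(1+3\theta^2)$ is $-(1-3\theta)^2$. Therefore
$$\partial_\theta G=-\pi\,\big((1-3\theta)^2W_0+E\big).$$
So every real critical point with $\pi\ne0$ satisfies $\theta=\frac13$ and $E=0$.

Conversely, suppose $\theta=\frac13$ and $E=0$. Then $\nabla E=0$, $Q=1$, and every $\rho_i=0$. At such a point
$$\pi W_0=(1-3\varepsilon)^q\prod_i(1-\rho_i)\cdot\Big(1+\sum_i\rho_i+\text{terms vanishing to second order}\Big)$$
has zero gradient. Hence $\nabla G=0$.

In particular, a critical point with $z\in(\mathbb R\setminus\{0,1\})^n$ has $X\in S'$. With Proposition 6(ii), this proves (b).

For (a), we show that for each $X_i\in(0,1)$ the equations $L_i=5$, $\rho_i=0$ have exactly one solution with $Y_i,Z_i>0$. Put $F=(1-\pi_i)/\varepsilon$, so that $\rho_i=0$ means $F=3$. We have $F(0)=0$, and on $[0,5]^3$ all partial derivatives of $F$ lie in $[0.9,1]$.

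Consider the segment $Y_i=5-X_i-3Z_i$, $0\le Z_i\le(5-X_i)/3$. Along it, $dF/dZ_i\le1-2.7<0$. At the first endpoint $F\ge4.5$, and at the second $F\le X_i+(5-X_i)/3<3$. So there is exactly one solution. It is interior to the segment and depends continuously on $X_i$. It also satisfies $\varepsilon Y_i,\varepsilon Z_i<1$.

Projection to $X$ is therefore a homeomorphism from the critical set of $G$ in $(0,1)^n$ onto $S'$. With Proposition 6(i), this proves (a).

**Size.** For rational quadratic equations we can take $\Delta=6$, so $W$ has $O(q^6)$ monomials. The constants in the $O(\varepsilon^2)$ terms have polynomial bit length. So $\varepsilon=2^{-j}$ works for a polynomially bounded $j$, which can be found by testing the coefficients.

Write each coefficient of $W$ as $a/b=ab/b^2$, and expand $ab$ in binary. Each power of 2 is a square or a sum of two equal squares. Splitting the monomials accordingly makes every $C_\nu$ a rational square, with $m$ polynomially bounded. Proposition 6(iii) gives (c). ∎

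### Proof of Corollary 3

The nilsoliton equation $\mathrm{Ric}\cdot\mu=-\lambda\mu$ is a polynomial system of polynomial size in the entries of $g$ and $g^{-1}$ and in $\lambda$. The condition $\lambda\ne0$ is expressed by a variable for $\lambda^{-1}$. Being diagonal is a linear condition. Being Lorentzian means $g=J^T\operatorname{diag}(-1,1,\dots,1)J$ for some matrix $J$. So all the problems lie in $\exists\mathbb R$.

Real solvability of rational quadratic systems is $\exists\mathbb R$-complete (see [SS]). Theorem 2 reduces it to each of our problems. If $S\ne\emptyset$, then $\mathfrak g_S$ has a diagonal Lorentzian nilsoliton. Otherwise it has no nilsoliton. ∎

### Proof of Corollary 4

Every semialgebraic set is a projection of an algebraic set. So $\Sigma=\{\tau:S_\tau\ne\emptyset\}$, where the equations of $S_\tau$ depend polynomially on $\tau$.

Construct the $f_l$ using a fixed degree bound, and divide each by 1 plus the sum of the squares of its coefficients. The coefficients are now analytic in $\tau$ and uniformly bounded. One $\varepsilon$ therefore works for all $\tau$.

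The exponents of $W$ do not depend on $\tau$, and its coefficients are positive analytic functions of $\tau$. By Proposition 6(iii), the root matrix is fixed and the structure constants are analytic. Theorem 2(a) and (b) complete the proof. ∎
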